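# Ordered Gelfand–Naimark duality from two lattice formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besnard proved that compact ordered spaces are dually equivalent to commutative $I^*$-algebras. We derive this theorem, with his original definition of morphism, from classical Gelfand duality and two short lemmas. The proof uses no extension theorem and no quotient spaces. One of the lemmas does not need commutativity, and it answers a question from Besnard's paper.

## 1. The theorem

All C\*-algebras and $*$-homomorphisms are unital. We leave aside the trivial case of the empty space and the zero algebra.

A set $S$ of real functions on $X$ defines a preorder by
$$x\le_S y\iff s(x)\le s(y)\ \text{ for all } s\in S.$$
For a preordered topological space $X$, let $I(X)$ or $I(X,\le)$ be the set of continuous isotone (order-preserving) real functions on $X$. A *compact toposet* is a compact space with a partial order that equals $\le_{I(X)}$. Such a space is Hausdorff, since $I(X)$ separates points. Morphisms of toposets are continuous isotone maps.

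For self-adjoint elements of a C\*-algebra $A$, put
$$a\vee b=\tfrac12(a+b+|a-b|),\qquad a\wedge b=\tfrac12(a+b-|a-b|).$$
In $C(X)$ these are the pointwise maximum and minimum.

A *lattice cone* is a set of self-adjoint elements that contains the real constants and is stable under $+$, $\vee$, $\wedge$ and multiplication by nonnegative reals. Following [3]:

- A *pre-isocone* is a norm-closed lattice cone.
- An *$I^*$-algebra* is a pair $(I,A)$, where $I$ is a pre-isocone whose complex span is dense in $A$.
- A *morphism* $(I,A)\to(I',A')$ is a $*$-homomorphism $\rho$ such that $\rho(I)\subset I'$ and
$$\rho(J)\text{ is closed for every pre-isocone }J\subset I.\tag{C}$$

These are the "strong" notions of [3]. The "weak" ones coincide with them for commutative algebras. Weak cones need be stable under $\vee$ and $\wedge$ only for commuting pairs. Weak morphisms must also satisfy $a\vee b,\ a\wedge b\in J+\ker\rho$ for certain $a,b\in J$, and in the commutative case these elements already lie in $J$.

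For commutative $A$, let $\hat A$ be the character space and $G:A\to C(\hat A)$ the Gelfand transform.

**Theorem (Besnard [3, §4]).**

1. *If $(I,A)$ is a commutative $I^*$-algebra, then $\hat A$, ordered by $\le_{G(I)}$, is a compact toposet, and $G:(I,A)\to(I(\hat A),C(\hat A))$ is an isometric isomorphism of $I^*$-algebras.*
2. *If $X$ is a compact toposet, then $(I(X),C(X))$ is an $I^*$-algebra, and evaluation $\mathrm{ev}:X\to\widehat{C(X)}$ is an isomorphism of toposets.*
3. *With pullback on morphisms, these constructions form a dual equivalence between compact toposets and commutative $I^*$-algebras.*

Like [3], we take the unordered theory as known. We use only the following from it.

- **Gelfand duality.** The map $G$ is an isometric $*$-isomorphism, $\hat A$ is compact Hausdorff, and $\mathrm{ev}$ is a homeomorphism for compact Hausdorff $X$. Both $G$ and $\mathrm{ev}$ are natural.
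- **Continuous functional calculus.** In particular, $*$-homomorphisms are continuous and commute with this calculus, so they preserve $\vee$ and $\wedge$.

## 2. Earlier proofs and what is new

The simplest earlier proof of the full statement that I know is the original one [3], which rests on Nachbin's theory [11]. Besnard [4, 5] and Minguzzi [10] later obtained the representation from weaker axioms on the cone, by longer approximation arguments. Dualities with other algebraic structures are due to De Rudder and Hansoul [7], Hofmann, Neves and Nora [8], Abbadini [1, 2], and Bezhanishvili and Morandi [6]. The morphisms in the recent treatments [6, 10] are not required to satisfy (C), so deducing the Theorem from those dualities still requires a proof of (C).

The table lists the nonformal steps of the proof.

| Step | In [3] | Here |
|---|---|---|
| $G(I)=I(\hat A)$ | Stone–Nachbin theorem, deduced from the quoted lattice Stone–Weierstrass theorem | Lemma 1 |
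| $I(X)$ has dense span | Products of positive isotone functions and the algebra Stone–Weierstrass theorem | Lemma 1 |
| $f^*I(Y)$ is closed, for $f:X\to Y$ | Descent to $f(X)$, Nachbin's normality theorem and his monotone extension theorem | Lemma 2 |
| $f^*J$ is closed for every pre-isocone $J\subset I(Y)$ | A quotient toposet, then the Stone–Nachbin and extension theorems again | Lemma 2 |

The main simplification is Lemma 2. It replaces all the ordered topology in the last two rows by one recursion. It also proves (C) for noncommutative algebras, which [3, §3] leaves open. Truncation recursions of this kind are used in [1, 2, 8] to define infinitary limit operations. To my knowledge, their use for (C) and the noncommutative statement are new.

The gain in Lemma 1 is smaller. Its statement is the known Stone–Nachbin theorem, for preorders. Its proof is the lattice argument of Kakutani and Stone [9, 13], with one finite cover in place of two successive rounds of covers. A similar max–min formula appears for piecewise linear functions in [12].

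## 3. The proof

**Lemma 1.** *If $X$ is compact and $J\subset C(X,\mathbb R)$ is a lattice cone, then $\overline J=I(X,\le_J)$.*

*Proof.* The inclusion $\subset$ is clear. Let $g\in I(X,\le_J)$ and $\varepsilon>0$.

For all $x,y\in X$, some $j\in J$ has $j(x)=g(x)$ and $j(y)\le g(y)$. Indeed, if $g(x)\le g(y)$, take the constant $g(x)$. Otherwise $x\not\le_J y$, so some $k\in J$ has $k(x)>k(y)$, and we take $j=g(x)+t\,(k-k(x))$ with $t>0$ large.

Hence the open rectangles $\{j>g-\varepsilon\}\times\{j<g+\varepsilon\}$, for $j\in J$, cover $X\times X$. Choose a finite $F\subset J$ whose rectangles cover, and put
$$h=\bigvee_{x\in X}\ \bigwedge\{\,j\in F: j(x)>g(x)-\varepsilon\,\}.$$
The sets in braces are nonempty subsets of $F$. Only finitely many occur, so $h\in J$.

Evaluate at a point $y$. The term indexed by $x=y$ is greater than $g(y)-\varepsilon$. The term indexed by any $x$ is less than $g(y)+\varepsilon$, because $(x,y)$ lies in the rectangle of some $j\in F$. Thus $|h(y)-g(y)|<\varepsilon$. ∎

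**Lemma 2.** *If $\rho:A\to B$ is a $*$-homomorphism of C\*-algebras and $J\subset A$ is a pre-isocone, then $\rho(J)$ is closed.*

*Proof.* Let $z\in\overline{\rho(J)}$. Choose $b_n\in J$ with $\rho(b_n)\to z$ and $\|\rho(b_{n+1})-\rho(b_n)\|\le2^{-n}$. Define $a_n\in J$ by $a_1=b_1$ and
$$a_{n+1}=\bigl(b_{n+1}\wedge(a_n+2^{-n})\bigr)\vee(a_n-2^{-n}).$$
By their definitions, $\vee$ and $\wedge$ commute with translation by any self-adjoint element. Subtracting $a_n$ therefore gives
$$a_{n+1}-a_n=\tau_n(b_{n+1}-a_n),\qquad\text{where }\ \tau_n(t)=\max\bigl(\min(t,2^{-n}),-2^{-n}\bigr).$$
Since $|\tau_n|\le2^{-n}$, the sequence $(a_n)$ converges to some $a\in J$.

We have $\rho(a_n)=\rho(b_n)$ by induction. Indeed, $\tau_n$ is the identity on $[-2^{-n},2^{-n}]$, so
$$\rho(a_{n+1})=\rho(b_n)+\tau_n\bigl(\rho(b_{n+1})-\rho(b_n)\bigr)=\rho(b_{n+1}).$$
Hence $z=\rho(a)\in\rho(J)$. ∎

**Proof of the Theorem.** By Lemma 2, condition (C) is automatic. So a morphism of $I^*$-algebras is just a $*$-homomorphism with $\rho(I)\subset I'$.

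(1) Characters that agree on $I$ agree on its closed span $A$, so $\le_{G(I)}$ is a partial order. Since $G$ is an isometric $*$-isomorphism, $G(I)$ is a closed lattice cone. Lemma 1 gives $G(I)=I(\hat A)$. Thus $\hat A$ is a compact toposet, and both $G$ and $G^{-1}$ are morphisms.

(2) Clearly $I(X)$ is a pre-isocone. The real vector space $V=I(X)-I(X)$ is stable under absolute values, because $|a-b|=(a\vee b)-(a\wedge b)$. It is therefore a lattice cone.

Since $V$ contains $\pm I(X)$, the relation $x\le_V y$ forces $x\le y$ and $y\le x$. So $\le_V$ is equality, and Lemma 1 gives $\overline V=C(X,\mathbb R)$. Hence $I(X)$ has dense complex span in $C(X)$. The homeomorphism $\mathrm{ev}$ is an order isomorphism by the definition of a toposet.

(3) If $f:X\to Y$ is continuous and isotone, then $f^*I(Y)\subset I(X)$, so $f^*$ is a morphism. If $\rho:(I,A)\to(I',A')$ is a morphism and $\varphi\le\psi$ in $\widehat{A'}$, then $\varphi(\rho(a))\le\psi(\rho(a))$ for all $a\in I$. So $\varphi\mapsto\varphi\circ\rho$ is isotone.

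Thus both classical Gelfand functors lift to the ordered categories. By (1) and (2), so do the natural isomorphisms $G$ and $\mathrm{ev}$. ∎

## 4. Two consequences

The first consequence answers the question in [3, §3].

**Corollary 3.** *The functor $A\mapsto(A_{\mathrm{sa}},A)$ embeds C\*-algebras as a full subcategory of strong $I^*$-algebras.*

*Proof.* Every $*$-homomorphism preserves self-adjointness, and it satisfies (C) by Lemma 2. ∎

For weak pre-isocones, closedness of images is proved in [5, Proposition 9] when $A$ is finite-dimensional. We make no claim about weak cones in noncommutative algebras.

The extension theorem that [3] takes as an input now follows from the two lemmas.

**Corollary 4 (Nachbin).** *If $K$ is a closed subset of a compact toposet $X$, then every element of $I(K)$ extends to an element of $I(X)$.*

*Proof.* The lattice cone $I(X)|_K$ defines the order of $K$. It is dense in $I(K)$ by Lemma 1 and closed by Lemma 2. ∎

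## Appendix. Toposets and closed orders

Besnard also describes compact toposets as *compact pospaces*, that is, compact spaces with a partial order that is closed in $X\times X$. The equivalence of the two descriptions is due to Nachbin [11] and was not used above. We include his standard argument so that the Theorem is proved under either description.

The order of a toposet is closed, being the intersection of the closed sets $\{(x,y):f(x)\le f(y)\}$ for $f\in I(X)$.

Conversely, let $X$ be a compact pospace. Its diagonal is the intersection of $\le$ and $\ge$, so $X$ is Hausdorff and hence normal. If $F$ is closed, then the upper and lower sets ${\uparrow}F$ and ${\downarrow}F$ that it generates are closed, being projections of compact subsets of $X\times X$.

Suppose a closed upper set $F$ lies in an open upper set $U$. Choose an open $W$ with $F\subset W\subset\overline W\subset U$. Then $U'=X\setminus{\downarrow}(X\setminus W)$ is an open upper set, $F'={\uparrow}\overline W$ is a closed upper set, and
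$$F\subset U'\subset F'\subset U.$$

Given $x\not\le y$, start from $F_1={\uparrow}x\subset U_0=X\setminus{\downarrow}y$ and repeat this insertion at successive midpoints. For each dyadic $t\in(0,1)$ we obtain upper sets $U_t\subset F_t$, respectively open and closed, with $F_t\subset U_s$ for all dyadic $0\le s<t\le1$. With $t$ ranging over the dyadics in $(0,1)$, put
$$f(z)=\sup\bigl(\{0\}\cup\{t:z\in U_t\}\bigr).$$
Then $f:X\to[0,1]$ is isotone, $f(x)=1$ and $f(y)=0$. It is continuous, because $\{f>r\}=\bigcup_{t>r}U_t$ is open for $0\le r<1$ and $\{f\ge r\}=\bigcap_{t<r}F_t$ is closed for $0<r\le1$. So $X$ is a toposet. ∎
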